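# EFX on hypergraphs of girth four in a single loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lianeas, Sgouritsa and Sotiriou proved that hypergraphs of girth at least 4 admit EFX allocations for arbitrary monotone valuations, computable in polynomial time. We give a one-page proof with one loop and one invariant. One agent starts with all the goods, and the others take goods from her until nobody envies her. We also give a short proof of their theorem on multi-hypergraphs, with the girth hypothesis required only at one vertex. Neither proof uses any outside result.

## 1. Introduction

### Setting

There is a set $N$ of $n$ agents and a set $M$ of $m$ indivisible goods. Each good $x$ has an *edge* $e(x)\subseteq N$ and is *relevant* to the agents in that edge. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, and $v_i(S)$ depends only on the goods of $S$ relevant to $i$. Valuations are accessed by value queries.

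The distinct edges form a hypergraph on $N$. The goods with edge $g$ are the *copies* of $g$, and their number is its *multiplicity*. The instance is *simple* if all multiplicities are 1. A *cycle* of length $k\ge2$ consists of distinct agents $a_1,\dots,a_k$ and distinct edges $e_1,\dots,e_k$ with $a_t,a_{t+1}\in e_t$, indices taken modulo $k$. The *girth* is the length of a shortest cycle, or infinity if there is none.

An *allocation* gives the agents disjoint bundles $X_i\subseteq M$. It is *complete* if the bundles cover $M$. Agent $i$ *envies* a set $S$ if $v_i(S)>v_i(X_i)$. The allocation is *EFX* (envy-free up to any good) if nobody envies a proper subset of any bundle.

### Previous results

For general monotone valuations, complete EFX allocations need not exist [1]. Christodoulou, Fiat, Koutsoupias and Sgouritsa [3] proved that they exist on simple graphs. For simple hypergraphs of girth at least 3, the relaxation EF2X is achievable [5], in polynomial time [4]. For exact EFX on hypergraphs, the best known result is the main theorem of Lianeas, Sgouritsa and Sotiriou [6].

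**Theorem 1** ([6]). *Every simple instance of girth at least 4 has a complete EFX allocation, and one can be computed in polynomial time.*

To my knowledge, the proof in [6] is the only previous one. It uses three algorithms and six lemmas. Two nested loops build a partial allocation with four properties, and a two-stage procedure then places the leftover goods.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. The allocation is complete from the start, with one agent, the *root*, holding everything. A single invariant ensures that only the root's bundle can violate EFX, and the loop runs until nobody envies that bundle. Correctness is then just the exit condition of the loop. There is no inner repair loop and no completion phase, so no properties have to be prepared for one. The root's valuation is never queried.

Section 3, which is independent of Section 2 apart from one elementary fact, gives a short proof of the following.

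**Theorem 2.** *Suppose there is an agent $r$ such that every edge $g\ni r$ has multiplicity at most $|g|-2$ and lies on no cycle of length 2 or 3. Then a complete EFX allocation exists and can be computed in pseudo-polynomial time.*

This strengthens the second theorem of [6], which has the same multiplicity condition but requires the whole hypergraph to have girth at least 4.

### Ideas taken from earlier work

The two kinds of exchange used below, and the idea of giving leftover goods to unenvied agents, go back to [3]. From [6] I take the use of a root, the priority given to its non-neighbours, and the resulting restriction on which neighbours can be envied. The use of two spare members of an edge in Section 3 is also from [6]. Keeping the root passive and excluding her goods from large bundles appears in the EF2X construction of [4]. Minimal envied sets are due to Chaudhury, Kavitha, Mehlhorn and Sgouritsa [2].

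## 2. Proof of Theorem 1

Identify each good with its edge. Fix any agent $r$ as the root, and call the other agents *players*. A player is a *neighbour* if she shares an edge with $r$, and a *non-neighbour* otherwise. The girth hypothesis gives two facts.

- **(F1)** Two agents share at most one edge, since two shared edges would form a 2-cycle. For a neighbour $i$, let $g_i$ be the edge she shares with $r$.
- **(F2)** An edge $e$ avoiding $r$ contains at most one neighbour. Indeed, if it contained neighbours $i\ne j$, then $e,g_i,g_j$ would form a 3-cycle, or a 2-cycle if $g_i=g_j$.

For a player $i$, let $E_i$ be the set of goods that contain $i$ but not $r$. Call her bundle *quiet* if $X_i\subseteq E_i$ and no player envies $X_i$. The root values a quiet bundle at zero, so she does not envy it either.

> **Algorithm.** Give all goods to $r$. While some player envies $X_r$, make one of the following moves.
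>
> **Swap.** If some player envies a single good of $X_r$, choose such a player $i$, a non-neighbour if possible. She takes that good and returns her old bundle to $r$.
>
> **Sweep.** Otherwise, choose a player $i$ who envies $X_r$. She takes $T=X_r\cap E_i$. She keeps her old bundle if it was quiet, and otherwise returns it to $r$.

> **Invariant.** The bundle of a non-neighbour is quiet or a singleton. The bundle of a neighbour $i$ is quiet or equals $\{g_i\}$.

Initially the players' bundles are empty, hence quiet. We check that after each move, the mover's value has not dropped and her new bundle satisfies the invariant. This suffices: no player's value then drops, so the other quiet bundles stay quiet.

**After a swap.** The value of $i$ rises, and her new bundle is a singleton $\{e\}$ with $i\in e$. The only case to check is that $i$ is a neighbour and $e\ne g_i$. Then $e\in E_i$. No other neighbour lies in $e$, by (F2), and no non-neighbour envies $\{e\}$, by the choice of $i$. So $\{e\}$ is quiet.

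**After a sweep.** If $i$ keeps her old bundle, her value does not drop. If she returns it, then by the invariant she is a non-neighbour or was holding $g_i$. Either way, $T$ contains every good of $X_r$ relevant to her. So, in terms of the bundles before the move,
$$v_i(T)=v_i(X_r)>v_i(X_i).$$

In both cases her new bundle lies in $E_i$. By (F1), it contains at most one good relevant to any other player $j$. That good comes from a quiet bundle, or from $X_r$ at a time when no swap was possible, so $j$ does not envy it. Hence the new bundle is quiet.

**Termination.** Let $d$ be the number of goods relevant to a player $i$. By (F1), $d\le n$. Since her value never drops, she swaps for each good at most once, so she makes at most $d$ swaps.

When she sweeps, she envies $X_r$ but no single good of it. Thus $X_r$ has at least two goods relevant to her, and $T\neq\emptyset$ by (F1). After a sweep her bundle stays quiet until her next swap, so every further sweep in that period strictly enlarges it. She therefore makes at most $d$ sweeps without swapping.

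Each player thus moves $O(n^2)$ times, and there are $O(n^3)$ moves in all. Each move takes polynomial time and $O(n^2)$ value queries.

**Conclusion.** The allocation is always complete. When the loop stops, nobody envies $X_r$. By the invariant, every other bundle is unenvied or a singleton. So the allocation is EFX. ∎

**Remark (EF2X for girth 3).** The same loop also recovers the polynomial-time EF2X theorem of [4]. Assume only (F1), and make one change: if a neighbour $i$ is about to sweep while her bundle is not quiet and $g_i\in X_r$, she just adds $g_i$ to her bundle instead.

A player who returns her bundle in a sweep still takes all her relevant goods from $X_r$. So players' values never drop, and sweeps still produce quiet bundles. The new move occurs at most once per swap. Every player's bundle is now quiet or consists of one good, possibly together with $g_i$. At the end, every envied bundle has at most two goods, so removing any two goods removes the envy. This is EF2X. Exact EFX for girth 3 is not settled here.

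## 3. Proof of Theorem 2

Define neighbours and non-neighbours of $r$ as before. Fact (F2) still holds, because the cycles in its proof use an edge containing $r$. We also need the following.

- **(F3)** Let $g$ be an edge containing $r$. Every other edge meets $g$ in at most one agent, and two other edges that meet $g$ in different agents are disjoint.

Indeed, a failure of the first statement puts $g$ on a 2-cycle, and a failure of the second puts it on a 3-cycle.

**Step 1: make the pool unenvied.** Start with empty bundles and the pool $U=M$. While some agent, possibly $r$, envies $U$, choose an inclusion-minimal set $Z\subseteq U$ that somebody envies. One agent who envies $Z$ takes it and returns her old bundle to the pool. In choosing this agent, prefer non-neighbours to neighbours, and neighbours to $r$.

Each round raises one agent's value and leaves the others unchanged, so the process stops. Moreover, an agent who envies a set at the end envied it at all earlier times. The final allocation $X$ therefore has three properties.

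**(a)** Nobody envies $U$ or a proper subset of a bundle. This follows from the stopping rule and minimality.

**(b)** Every good in $X_i$ is relevant to $i$, again by minimality.

**(c)** Nobody envies $X_r$, or the bundle of a neighbour who holds no good relevant to $r$. The first claim is immediate from the priority rule. For the second, the rule leaves only $r$ and other neighbours as possible enviers, and they value the bundle at zero by (b) and (F2).

**Step 2: find a host for each leftover good.** Call an agent $p$ a *host* for $x\in U$ if nobody envies $X_p$ and
$$e(x)\cap e(y)\subseteq\{p\}\qquad\text{for all }y\in X_p .$$

Every $x\in U$ has a host. Suppose that $r$ is not one. By (c), there are then a good $z\in X_r$ and an agent $a\ne r$ lying in both $e(x)$ and $g=e(z)$. By (b), $r\in g$. Since $g$ has at most $|g|-2$ copies, two members of $g$ hold no copy of it. Neither is $r$, who holds $z$. Let $p$ be one of them different from $a$.

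By (b) and (F3), every $y\in X_p$ satisfies $e(y)\cap g=\{p\}$. In particular $r\notin e(y)$, so nobody envies $X_p$, by (c). If $e(x)=g$, then $e(x)\cap e(y)=\{p\}$. Otherwise $e(x)$ and $e(y)$ meet $g$ in the different agents $a$ and $p$, so they are disjoint by (F3). Thus $p$ is a host for $x$.

**Step 3: give each leftover good to a host.** Choose all hosts with respect to $X$. Suppose that $p$ receives a nonempty set $A\subseteq U$, and let $j\ne p$. By the definition of a host, $j$ cannot have relevant goods in both $X_p$ and $A$. Hence
$$v_j(X_p\cup A)\le\max\{v_j(X_p),\,v_j(U)\}\le v_j(X_j).$$
No agent's value drops in this step. So nobody envies an enlarged bundle, and by (a) nobody envies a proper subset of an unchanged bundle. The allocation is complete and EFX.

**Running time.** To find $Z$, start from $U$ and scan its goods once, deleting a good whenever somebody envies what would remain. By monotonicity the result is minimal. Each round of Step 1 therefore takes polynomial time, as do Steps 2 and 3. The number of rounds is at most the sum, over the agents, of the number of distinct values taken by $v_i$. For integer valuations it is at most $\sum_i v_i(M)$, so the algorithm is pseudo-polynomial. ∎
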